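\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}

\title{Non-surjective endomorphisms of finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every poset with at least two elements has order-preserving self-maps that are not surjective. How large an image can be guaranteed for such a map? In 1998, Duffus, \L uczak, R\"odl and Ruci\'nski showed that for posets with $n$ elements the answer lies between $n^{1/7}$ and $O((n\log n)^{1/3})$. We improve both bounds until they meet: the answer is $\Theta((n\log n)^{1/4})$. The upper bound is attained by posets with three levels. For posets with two levels the exponent is $1/3$.
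\end{abstract}

\maketitle

\section{Introduction}

An \emph{endomorphism} of a finite poset $P$ is an order-preserving map from $P$ to itself. A graph may have no endomorphism besides the identity, but a poset always has many, since it can be mapped onto any of its chains when it is connected, and onto any of its points in general. A poset can therefore be rigid only in a weaker sense, namely that all its non-trivial endomorphisms have a small image. This article determines how small these images can be.

Grant, Nowakowski and Rival~\cite{GNR} introduced the relevant invariant. For a poset $P$ with at least two elements, the \emph{spectrum number} of $P$ is
$$\spn(P)=\max\{|f(P)|~:~f\textrm{ is a non-surjective endomorphism of }P\}.$$
We are interested in the extremal function
$$s(n)=\min\{\spn(P)~:~|P|=n\}.$$

\begin{example}
A chain with $n$ elements has spectrum number $n-1$. The crown with $2k\geq 6$ elements has spectrum number $k+1$. Indeed, its comparability graph is a cycle of diameter $k$, so the image of a non-surjective endomorphism is a path with at most $k$ edges, and folding the cycle in half attains this bound.
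\end{example}

It was shown in~\cite{GNR} that $s(n)$ tends to infinity and, using projective planes, that $s(n)$ can be as small as $O(\sqrt n)$. Duffus, \L uczak, R\"odl and Ruci\'nski~\cite{DLRR} then proved the polynomial bounds
\begin{equation}\label{eq:DLRR}
n^{1/7}\leq s(n)\leq O\big((n\log n)^{1/3}\big).
\end{equation}
To our knowledge, neither bound has been improved since. Our main result closes the gap, and shows that neither exponent in~\eqref{eq:DLRR} is the true one.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
$$\tfrac15\,(n\log n)^{1/4}\leq s(n)\leq C\,(n\log n)^{1/4}.$$
\end{thm}

The proof gives somewhat more.
\begin{itemize}
\item The largest poset with spectrum number at most $M$ has $\Theta(M^4/\log M)$ elements (see Corollary~\ref{cor:h}). This is the form in which the problem appears in~\cite{GNR}.
\item The upper bound is attained by posets with no chain of four elements, in which \emph{every} endomorphism other than the identity has a small image (see Theorem~\ref{thm:upper}).
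\item Three levels are necessary. If $P$ has no chain of three elements, then $\spn(P)\geq(|P|/4)^{1/3}$ (see Corollary~\ref{cor:two-levels}), and the exponent $1/3$ is optimal for such posets (see Remark~\ref{rk:two-levels}).
\end{itemize}

The exponent $1/4$ can be explained as follows. Let $M=\spn(P)$. A packing argument shows that $P$ has $O(M^3)$ minimal elements, and each of them lies below at most $M$ elements. To see that this last factor $M$ is really attainable, we start from a bipartite graph with about $M^3$ vertices and $M^4$ edges. We then insert a new element inside each member of a large family of edge-disjoint $4$-cycles. The size of the poset becomes proportional to the number of \emph{edges} of the graph, while the images of its endomorphisms grow only by a constant factor.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:folding}, we construct endomorphisms by folding disjoint balls onto zigzags, and obtain a lower bound of order $n^{1/4}$. In Section~\ref{sec:log}, we gain the logarithmic factor. In Section~\ref{sec:random}, we analyze the endomorphisms of a random bipartite graph, and in Section~\ref{sec:construction} we turn this graph into a poset and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} collects some questions. No result from~\cite{DLRR} or~\cite{GNR} is used in the proofs.

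\section{Notation and definitions about posets and zigzags}\label{sec:notation}

All posets are finite, all logarithms are natural, and $[k]=\{1,\ldots,k\}$. We write $\Min(P)$ and $\Max(P)$ for the sets of minimal and maximal elements of $P$. For $S\subseteq P$, we write $\up S$ for the set of elements that are greater than or equal to some element of $S$, and we define $\dn S$ dually. The set $S$ is an \emph{up-set} if $S=\up S$, and a \emph{down-set} if $S=\dn S$. A poset is \emph{connected} if its comparability graph is connected. Reversing the order of $P$ does not change $\spn(P)$. Since $P$ is finite, a self-map of $P$ is surjective if and only if it is injective.

A \emph{zigzag of length $r$} from $z_0$ to $z_r$ is a sequence $z_0,\ldots,z_r$, with repetitions allowed, which is either \emph{rising} ($z_0\leq z_1\geq z_2\leq\cdots$) or \emph{falling} ($z_0\geq z_1\leq z_2\geq\cdots$).

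\begin{defn}
For $x\in P$ and $r\geq0$, let $D_r(x)$ (resp.\ $U_r(x)$) be the set of elements $z$ for which there is a rising (resp.\ falling) zigzag of length $r$ from $z$ to $x$. Let $B_r(x)$ be the set of elements $z$ for which there is a rising zigzag of length $r$ from $x$ to $z$. We set
$$d_r=\max_{x\in P}|D_r(x)|,\qquad u_r=\max_{x\in P}|U_r(x)|.$$
\end{defn}

The following facts are immediate. The sets $D_r(x)$, $U_r(x)$ and $B_r(x)$ increase with $r$. For $r\geq1$ we have $D_r(x)=\dn U_{r-1}(x)$ and $U_r(x)=\up D_{r-1}(x)$. Moreover,
\begin{equation}\label{eq:sym}
z\in B_r(x)\iff x\in D_r(z).
\end{equation}
For odd $r$, the set $B_r(x)=U_r(x)=\up B_{r-1}(x)$ is an up-set. For even $r\geq2$, the set $B_r(x)=D_r(x)=\dn B_{r-1}(x)$ is a down-set. If $x$ is minimal, then $B_0(x)=\{x\}$ is a down-set as well.

\section{Folding onto zigzags, and the exponent $1/4$}\label{sec:folding}

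In this section and the next, we fix a poset $P$ with $n\geq 2$ elements and write $M=\spn(P)$. Our goal is to bound $n$ in terms of $M$, so in the lemmas and propositions about $P$ we assume that
\begin{equation}\label{eq:standing}
n>2M^3.
\end{equation}

\begin{lemma}\label{lem:basic}
The poset $P$ is connected, and $d_1,u_1\leq M$. In particular, $n\leq M\,|\Min(P)|$.
\end{lemma}

\begin{proof}
If $P$ is not connected, send a smallest component to a point of another component, and fix the remaining elements. This is a non-surjective endomorphism whose image has at least $n/2>M$ elements, which is impossible.

Now let $x\in P$. The map that fixes $\up x$ and sends every other element to $x$ is an endomorphism with image $\up x$. Hence $|\up x|\leq M$, unless $x$ is the least element of $P$. In that case, sending one cover of $x$ to $x$ and fixing the other elements gives an endomorphism whose image has $n-1>M$ elements, which is again impossible. Thus $u_1\leq M$, and dually $d_1\leq M$. The last claim holds because the sets $\up c$, for $c\in \Min(P)$, cover $P$.
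\end{proof}

Since $P$ is connected and $n>M$, the following definition makes sense, and gives an integer $j\geq1$.

\begin{defn}
The \emph{critical radius} of $P$ is the largest integer $j$ such that $d_j\leq M$ and $u_j\leq M$. Two minimal elements $c,c'$ are \emph{in conflict} if $B_j(c)\cap B_j(c')\neq\emptyset$. The \emph{conflict graph} has vertex set $\Min(P)$, and joins the distinct elements that are in conflict.
\end{defn}

Mapping a poset onto a zigzag according to the distance from a point is a standard device. The next lemma applies it to many points at once.

\begin{lemma}\label{lem:fold}
If $d_{j+1}>M$, then every independent set of the conflict graph has at most $M+1$ elements.
\end{lemma}

\begin{proof}
Suppose that $c_0,c_1,\ldots,c_{M+1}$ are minimal elements such that the sets $B_j(c_i)$ are pairwise disjoint. Choose $o\in P$ and distinct elements $t_1,\ldots,t_{M+1}$ of $D_{j+1}(o)$. For each $i\in[M+1]$, choose a rising zigzag
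$$t_i=t_i^0\leq t_i^1\geq t_i^2\leq\cdots\, t_i^{j+1}=o.$$
For $z\in B_j(c_i)$, let $\rho_i(z)$ be the least $r$ such that $z\in B_r(c_i)$. For $z\notin B_j(c_i)$, let $\rho_i(z)=j+1$. Define
$$f(z)=\begin{cases}t_i^{\rho_i(z)}&\textrm{if }z\in B_j(c_i)\textrm{ for some }i\in[M+1],\\ o&\textrm{otherwise.}\end{cases}$$

We check that $z\leq z'$ implies $f(z)\leq f(z')$. We may assume that $z$ or $z'$ belongs to $B_j(c_i)$ for some $i\in[M+1]$. The sets $B_j(c_l)$ are disjoint, and they are either all up-sets or all down-sets. Hence neither $z$ nor $z'$ belongs to $B_j(c_l)$ for $l\neq i$, and so $f(z)=t_i^{\rho_i(z)}$ and $f(z')=t_i^{\rho_i(z')}$. Let $r=\min(\rho_i(z),\rho_i(z'))\leq j$.
\begin{itemize}
\item If $r$ is even, then $B_r(c_i)$ is a down-set. Thus $\rho_i(z)=r$ and $\rho_i(z')\in\{r,r+1\}$, and we have $t_i^r\leq t_i^{r+1}$.
\item If $r$ is odd, then $B_r(c_i)$ is an up-set. Thus $\rho_i(z')=r$ and $\rho_i(z)\in\{r,r+1\}$, and we have $t_i^{r+1}\leq t_i^{r}$.
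\end{itemize}
So $f$ is an endomorphism, and its image contains $t_1,\ldots,t_{M+1}$. It is constant on $B_j(c_0)$, which has at least two elements because $P$ is connected. Hence $f$ is not surjective, contradicting $\spn(P)=M$.
\end{proof}

\begin{prop}\label{prop:cubic}
We have $d_{j+1}>M$ and $u_{j+1}>M$. Moreover, $|\Min(P)|\leq 2M^3$ and $|\Max(P)|\leq 2M^3$.
\end{prop}

\begin{proof}
By definition of $j$, at least one of $d_{j+1}$, $u_{j+1}$ exceeds $M$. By duality, it is therefore enough to show that $d_{j+1}>M$ implies both $|\Min(P)|\leq 2M^3$ and $u_{j+1}>M$.

Let $I$ be a maximal independent set of the conflict graph, and let $Z=\bigcup_{c\in I}B_j(c)$. By Lemma~\ref{lem:fold}, $|Z|\leq (M+1)M\leq 2M^2$. Every minimal element is in conflict with an element of $I$, so~\eqref{eq:sym} gives
$$\Min(P)\subseteq\bigcup_{z\in Z}D_j(z),\qquad\textrm{and hence}\qquad P=\bigcup_{z\in Z}U_{j+1}(z).$$
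The inclusion gives $|\Min(P)|\leq 2M^3$. The equality gives $n\leq 2M^2u_{j+1}$, so $u_{j+1}>M$ by~\eqref{eq:standing}.
\end{proof}

\begin{cor}\label{cor:two-levels}
Every poset $P$ with at least two elements satisfies $|P|\leq 2\spn(P)^4$. If $P$ has no chain of three elements, then $|P|\leq 4\spn(P)^3$.
\end{cor}

\begin{proof}
Both bounds are clear if~\eqref{eq:standing} fails. Otherwise, the first follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:cubic}. The second follows from Proposition~\ref{prop:cubic}, since $P=\Min(P)\cup\Max(P)$.
\end{proof}

\section{The logarithmic factor in the lower bound}\label{sec:log}

In this section, we sharpen Corollary~\ref{cor:two-levels} as follows.

\begin{thm}\label{thm:lower}
If $M=\spn(P)$ is sufficiently large, then $|P|\leq 120\,M^4/\log M$.
\end{thm}

We distinguish two cases according to the critical radius.

\subsection{Critical radius at least two}
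Here we save a power of $M$. We use the theorem of Motzkin and Straus~\cite{MS} in the following form. If a graph has independence number $\alpha$, and $\omega$ is a non-negative function on its vertices, then
\begin{equation}\label{eq:MS}
\Big(\sum_c\omega(c)\Big)^2\leq\alpha\sum_{(c,c')}\omega(c)\,\omega(c'),
\end{equation}
where the last sum runs over the ordered pairs of vertices that are equal or adjacent.

\begin{prop}\label{prop:j2}
If $j\geq2$, then $n\leq 2M^{7/2}$.
\end{prop}

\begin{proof}
For each $z\in P$, choose a minimal element $\mu(z)\leq z$. Let $Q$ be the number of ordered pairs $(z,z')\in P^2$ such that $\mu(z)$ and $\mu(z')$ are in conflict (they may be equal). Apply~\eqref{eq:MS} to the conflict graph with $\omega(c)=|\mu^{-1}(c)|$. By Lemma~\ref{lem:fold} and Proposition~\ref{prop:cubic}, this gives $n^2\leq(M+1)Q$.

Consider a pair $(z,z')$ counted by $Q$. Let $c=\mu(z)$ and $c'=\mu(z')$, and let $w\in B_j(c)\cap B_j(c')$. Suppose first that $j$ is even. Then $w$ lies below some $x\in B_{j-1}(c)$ and below some $x'\in B_{j-1}(c')$. Since $B_{j-1}(c)$ is an up-set, we can take $x$ to be maximal in $P$. By~\eqref{eq:sym} we have $c\in D_{j-1}(x)$ and $c'\in D_{j-1}(x')$, so
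$$x\in\Max(P),\qquad x'\in U_2(x),\qquad z\in U_j(x),\qquad z'\in U_j(x').$$
If $j$ is odd, the same argument gives elements $x,x'$ below $w$ such that
$$x\in\Min(P),\qquad x'\in D_2(x),\qquad z\in U_j(x),\qquad z'\in U_j(x').$$
In both cases there are at most $2M^3$ choices for $x$, by Proposition~\ref{prop:cubic}. Since $j\geq2$, there are then at most $M$ choices for each of $x'$, $z$ and $z'$. Hence $Q\leq 2M^6$ and $n^2\leq 4M^7$.
\end{proof}

\subsection{Critical radius one}
When $j=1$, we do not need all the chosen minimal elements to be free of conflicts. It is enough to split them into a few groups with no conflict \emph{between} groups. Such groups are provided by the next lemma, a pigeonhole argument in the style of the quantitative Erd\H os--Stone theorem~\cite{BE}.

\begin{lemma}\label{lem:groups}
Let $G$ be a graph with $a$ vertices and maximum degree at most $\Delta$. Let $L,r,\sigma_1,\ldots,\sigma_L$ be positive integers, and let $t=2Lr(\sigma_1+\cdots+\sigma_L)$. Suppose that
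\begin{equation}\label{eq:groups}
2t\Delta\leq ra\qquad\textrm{and}\qquad 4t\,(2eL)^r\leq a.
\end{equation}
Then there are disjoint sets of vertices $A_1,\ldots,A_L$ such that $|A_l|\geq Lr\sigma_l$ for all $l$, and no edge of $G$ joins two different sets.
\end{lemma}

\begin{proof}
For $l=1,\ldots,L$ in turn, we construct an $r$-element set $R_l\subseteq[2Lr]$ and sets $A_{l,i}$, for $i\in[2Lr]$, each consisting of $\sigma_l$ vertices. All the sets $A_{l,i}$ will be disjoint, and will satisfy the following condition:
\begin{center}
$(*)$\quad if $k<l$ and $i\notin R_l$, then no edge joins $A_{k,i}$ to $\bigcup_{i'}A_{l,i'}$.
\end{center}

At step $l$, let $W$ be the set of vertices already used, so that $|W|\leq t\leq a/4$. At most $t\Delta/r\leq a/2$ vertices have more than $r$ neighbors in $W$. Hence at least $a/4$ vertices outside $W$ have at most $r$ neighbors in $W$. To each of them, assign an $r$-element set $R\subseteq[2Lr]$ such that all its neighbors in $W$ lie in sets $A_{k,i}$ with $i\in R$. There are $\binom{2Lr}{r}\leq(2eL)^r$ possible sets $R$, so one of them is assigned to at least $t$ vertices. Call it $R_l$, and form the sets $A_{l,i}$ from these vertices. Then $(*)$ holds.

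Finally, let $A_l$ be the union of the sets $A_{l,i}$ with $i\notin R_1\cup\cdots\cup R_L$. At least $Lr$ indices $i$ remain, and by $(*)$ no edge joins $A_k$ to $A_l$ for $k<l$.
\end{proof}

\begin{prop}\label{prop:j1}
If $j=1$ and $M$ is sufficiently large, then $|\Min(P)|\leq 120\,M^3/\log M$.
\end{prop}

\begin{proof}
Choose $o\in P$ with $|D_2(o)|=d_2$, and recall from Proposition~\ref{prop:cubic} that $d_2>M$. The set $D_2(o)$ is the union of the sets $\dn y$ for $y\in\up o$. Choose $y_1,y_2,\ldots\in\up o$ greedily, so that
$$T_l=\dn y_l\setminus(\dn y_1\cup\cdots\cup\dn y_{l-1})$$
is as large as possible at each step. Stop at the first index $L$ such that $|T_1|+\cdots+|T_L|>M$. Then $|T_1|\geq\cdots\geq|T_L|\geq1$. By Lemma~\ref{lem:basic}, we also have $L\leq M$ and $|T_1|+\cdots+|T_L|\leq 2M$. After $L-1$ steps at most $M$ elements are covered, and each of the at most $M$ sets $\dn y$ with $y\in \up o$ contains at most $|T_L|\leq 2M/L$ further elements. Therefore
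$$d_2\leq M+\frac{2M^2}{L}\leq\Delta,\qquad\textrm{where }\Delta=\frac{3M^2}{L}.$$

The elements in conflict with a minimal element $c$, including $c$ itself, all lie in $D_2(c)$. So there are at most $\Delta$ of them. Writing $a=|\Min(P)|$, Lemma~\ref{lem:fold} gives $a\leq(M+1)\Delta\leq 6M^3/L$. This proves the proposition if $L\geq\log M$.

Suppose now that $L<\log M$ and $a>120\,M^3/\log M$. We apply Lemma~\ref{lem:groups} to the conflict graph, with
$$r=\Big\lceil\frac{\log M}{4L}\Big\rceil,\qquad \sigma_l=\Big\lfloor\frac{|T_l|}{Lr}\Big\rfloor+1.$$
Since $Lr\leq 2\log M$, we have $t\leq 4M+2L^2r\leq 5M$ for large $M$. Hence $2t\Delta\leq 30M^3/L\leq ra$. Since $\log(2eL)\leq 2L$, we also have $(2eL)^r\leq 2eL\,M^{1/2}$, so the second inequality in~\eqref{eq:groups} holds for large $M$. We obtain sets $A_1,\ldots,A_L\subseteq\Min(P)$ such that $|A_l|>|T_l|$ and the up-sets $\up A_l$ are pairwise disjoint.

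Define $f$ as follows. It maps $A_l$ onto $T_l$ in an arbitrary way, it maps $\up A_l\setminus A_l$ to $y_l$, and it maps all other elements to $o$. Let $z<z'$, and note that $z'$ is not minimal. If $z\in\up A_l$, then $f(z)\leq y_l=f(z')$. Otherwise $f(z)=o$, and $f(z')\in\{o,y_1,\ldots,y_L\}\subseteq\up o$. So $f$ is an endomorphism. It is not injective on $A_1$, and its image contains $T_1\cup\cdots\cup T_L$, which has more than $M$ elements. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound is clear if~\eqref{eq:standing} fails. Otherwise it follows from Proposition~\ref{prop:j2} when $j\geq2$, and from Proposition~\ref{prop:j1} and Lemma~\ref{lem:basic} when $j=1$.
\end{proof}

\section{Endomorphisms of a random bipartite graph}\label{sec:random}

In this section, we construct the graph on which our posets are based. Let $N$ be a large integer, and let
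$$D=\big\lceil(20N\log N)^{1/3}\big\rceil,\qquad p=D/N,\qquad \lambda=4\sqrt{D\log N}.$$
Consider a bipartite graph $\Gamma$ with sides $X$ and $Y$ of size $N$. We write $e(S,T)$ for the number of edges between $S$ and $T$, we write $\mathbf{A}$ for the $X\times Y$ adjacency matrix, and we write $\mathbf J$ for the all-ones matrix. Matrix norms are operator norms.

\begin{lemma}\label{lem:graph}
For all sufficiently large $N$, there is such a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] All degrees lie between $D/2+1$ and $2D$, and any two distinct vertices have at most $6$ common neighbors.
\item[(b)] $\|\mathbf A-p\mathbf J\|\leq\lambda$.
\item[(c)] Any $x\in X$ and $y\in Y$ are joined by a walk with three edges.
\item[(d)] For any two disjoint $D$-element subsets of the same side, some vertex has a neighbor in both.
\item[(e)] If $S$ and $T$ lie on opposite sides and $|T|\leq\min(|S|,N^{3/5})$, then $e(S,T)\leq 64|S|$.
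\item[(f)] Let $S\subseteq X$ and $T\subseteq Y$ have $k=\lceil N^{3/4}\rceil$ elements each, and let $g:S\to X\setminus S$ and $h:T\to Y$ be injective. Then there is an edge $xy$, with $x\in S$ and $y\in T$, such that $g(x)h(y)$ is not an edge.
\item[(g)] There are at least $ND/100$ pairwise edge-disjoint $4$-cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each of the $N^2$ possible edges independently with probability $p$. We show that each of (a)--(f) holds with probability $1-o(1)$, and that (g) holds with probability at least $1/1250$.

(a) The degree bounds follow from Chernoff's inequality. Two given vertices have $7$ common neighbors with probability at most $(Np^2)^7=N^{-7/3+o(1)}$, and there are $O(N^2)$ pairs.

(b) We use the matrix Bernstein inequality~\cite[Theorem 1.6]{Tropp}. It states that if $\mathbf Z_i$ are independent centered random $N\times N$ matrices of norm at most $1$, and if $\sum\EE\, \mathbf Z_i\mathbf Z_i^{*}$ and $\sum\EE\, \mathbf Z_i^{*}\mathbf Z_i$ have norm at most $v$, then
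$$\Pr\Big(\Big\|\sum \mathbf Z_i\Big\|\geq\lambda\Big)\leq 2N\exp\Big(-\frac{\lambda^2/2}{v+\lambda/3}\Big).$$
Take one summand for each entry of $\mathbf A-p\mathbf J$. Then $v=D$ is admissible, and the bound is at most $2N^{-3}$.

(c) Fix $x$ and $y$, and expose the edges incident to them. If both degrees are at least $D/2+1$, then at least $D^2/4$ unexposed pairs would each complete a path with three edges from $x$ to $y$. None of them is an edge with probability at most $\exp(-pD^2/4)\leq N^{-5}$. There are $N^2$ pairs $(x,y)$.

(d) Fix the two sets. Since $pD\leq1$, each vertex of the other side has a neighbor in both with probability at least $(pD/2)^2$, and these $N$ events are independent. The failure probability is thus at most $\exp(-D^4/(4N))\leq N^{-5D}$. There are at most $2N^{2D}$ choices for the sets.

(e) Let $m=|S|$. For given non-empty $S$ and $T$, the failure probability is at most
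$$\binom{m|T|}{64m}p^{64m}\leq(N^{3/5}p)^{64m}\leq N^{-4m},$$
because $N^{3/5}p=N^{-1/15+o(1)}$. There are at most $2N^{2m}$ choices for $(S,T)$, and $\sum_{m\geq1}2N^{-2m}=o(1)$.

(f) Fix $S,T,g,h$. The $2k^2$ pairs $(x,y)$ and $(g(x),h(y))$, for $x\in S$ and $y\in T$, are all distinct. Hence the failure probability is $(1-p(1-p))^{k^2}\leq\exp(-pk^2/2)$. There are at most $N^{4k}$ choices, and $pk\geq N^{1/12}$.

(g) Let $\nu$ be the maximum number of edge-disjoint $4$-cycles. The expected number of $4$-cycles is $\kappa=\binom N2^2p^4\geq D^4/5$. Given that a particular $4$-cycle is present, the expected number of other $4$-cycles sharing an edge with it is at most
$$4N^2p^3+4Np^2\leq\Lambda,\qquad\textrm{where }\Lambda=5D^3/N.$$
Select each $4$-cycle of $\Gamma$ independently with probability $1/\Lambda$, and then discard one cycle from each selected pair sharing an edge. This shows that
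$$\EE\,\nu\geq\frac{\kappa}{\Lambda}-\frac{\kappa\Lambda}{2\Lambda^2}=\frac{\kappa}{2\Lambda}\geq\frac{ND}{50}.$$
Since $\nu\leq e(X,Y)/4$, we have $\EE\,\nu^2\leq(ND)^2/8$. The Paley--Zygmund inequality now gives
$$\Pr\Big(\nu\geq\frac{ND}{100}\Big)\geq\frac{(\EE\,\nu)^2}{4\,\EE\,\nu^2}\geq\frac1{1250}.\qedhere$$
\end{proof}

From now on, $\Gamma$ is a graph satisfying (a)--(g). By (b), for all $S\subseteq X$ and $T\subseteq Y$,
\begin{equation}\label{eq:mixing}
\big|e(S,T)-p|S||T|\big|\leq\lambda\sqrt{|S||T|}.
\end{equation}

\begin{prop}\label{prop:graph}
Let $N$ be sufficiently large. Let $\varphi$ be a map from the vertex set of $\Gamma$ to itself that sends $X$ into $X$, $Y$ into $Y$, and edges to edges. Let $H$ be the subgraph of $\Gamma$ induced by the image of $\varphi$. If $\varphi$ is not the identity, then
$$|V(H)|+|E(H)|\leq 2^{265}D.$$
\end{prop}

\begin{proof}
Let $X'=\varphi(X)$, $Y'=\varphi(Y)$ and $\tau=\sqrt{|X'||Y'|}$. The proof has three steps.

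\smallskip
\noindent\emph{Step 1: the image is either very large or fairly small.}
Let $\mathbf A'$ be the $X'\times Y'$ submatrix of $\mathbf A$. By (b), $\|\mathbf A'\|\leq p\tau+\lambda$. Applying $\varphi$ to the walks given by (c), we see that every pair in $X'\times Y'$ is joined by a walk with three edges \emph{inside $H$}. Therefore
$$\tau^2\leq\mathbf 1^{\mathsf T}\mathbf A'\mathbf A'^{\mathsf T}\mathbf A'\mathbf 1\leq\tau\,(p\tau+\lambda)^3\leq 8\tau\max(p\tau,\lambda)^3.$$
Hence either $\tau^2\geq1/(8p^3)=N^{2-o(1)}$, or $\tau\leq 8\lambda^3=N^{1/2+o(1)}$.

\smallskip
\noindent\emph{Step 2: the image is not very large.}
Suppose that the first alternative holds. Then $|X'|$ and $|Y'|$ are both at least $N^{1-o(1)}$. Let $X_1\subseteq X$ and $Y_1\subseteq Y$ be the sets of vertices moved by $\varphi$, and let $X_0=X\setminus X_1$.

If a vertex $v$ is moved, then each fixed neighbor of $v$ is a common neighbor of $v$ and $\varphi(v)$. By (a), $v$ has at most $6$ fixed neighbors, and hence at least $2D/5$ moved neighbors. Since $\varphi$ is not the identity, $X_1$ and $Y_1$ are both non-empty. By~\eqref{eq:mixing},
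$$\tfrac25D\max(|X_1|,|Y_1|)\leq e(X_1,Y_1)\leq p|X_1||Y_1|+\lambda\max(|X_1|,|Y_1|).$$
As $\lambda=o(D)$, this forces $|X_1|,|Y_1|\geq N/3$. A second application of~\eqref{eq:mixing} gives
$$6N\geq e(X_0,Y_1)\geq D|X_0|/3-\lambda N,$$
so that $|X_0|\leq N^{5/6+o(1)}$.

Let $k=\lceil N^{3/4}\rceil$. We now have $|\varphi(X_1)|\geq|X'|-|X_0|\geq 3k$, so $\varphi$ is injective on some set of $3k$ vertices of $X_1$. On this set, the graph joining $x$ to $\varphi(x)$ has no loops and has maximum degree at most $2$, so it is $3$-colorable. Hence there is a $k$-element set $S\subseteq X_1$ on which $\varphi$ is injective, and such that $\varphi(S)\cap S=\emptyset$. There is also a $k$-element set $T\subseteq Y$ on which $\varphi$ is injective. The restrictions of $\varphi$ to $S$ and $T$ contradict (f).

\smallskip
\noindent\emph{Step 3: a fairly small image has size $O(D)$.}
By the first two steps, $\tau\leq N^{3/5}$. Let $S$ be the larger of the sets $X',Y'$, and let $T$ be the other one. Then $|T|\leq\tau$, so (e) gives $|E(H)|\leq 64|S|$. Let $S_1$ be the set of vertices of $S$ with degree at most $128$ in $H$, and let $m=|S_1|$. Then $m\geq|S|/2$. We claim that $m<2^{257}D$. This suffices, since $|V(H)|+|E(H)|\leq 66|S|\leq 132m$.

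Suppose that $m\geq 2^{257}D$. Color each vertex of $T$ red or blue, uniformly and independently. Let $S_{\rm r}$ (resp.\ $S_{\rm b}$) be the set of vertices of $S_1$ all of whose neighbors in $H$ are red (resp.\ blue). These two sets are disjoint, because $H$ has no isolated vertex.

By (a), each vertex of $S_1$ shares a neighbor in $H$ with at most $256D\leq m/2$ vertices. Thus at least $m^2/2$ ordered pairs of vertices of $S_1$ have disjoint neighborhoods in $H$. Each such pair belongs to $S_{\rm r}\times S_{\rm b}$ with probability at least $2^{-256}$. So for some coloring we have $|S_{\rm r}||S_{\rm b}|\geq2^{-257}m^2$, and hence $|S_{\rm r}|,|S_{\rm b}|\geq 2^{-257}m\geq D$.

By (d), some vertex $w$ of $\Gamma$ has a neighbor in $\varphi^{-1}(S_{\rm r})$ and a neighbor in $\varphi^{-1}(S_{\rm b})$. Then $\varphi(w)\in T$ has a neighbor in $S_{\rm r}$ and a neighbor in $S_{\rm b}$, so it is both red and blue. This contradiction proves the claim.
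\end{proof}

\section{Posets with only small endomorphisms, via $4$-cycles}\label{sec:construction}

In this section, we turn $\Gamma$ into a poset with about as many elements as $\Gamma$ has edges, and we deduce Theorem~\ref{thm:main}.

\begin{defn}
Let $\mC$ be a set of pairwise edge-disjoint $4$-cycles of $\Gamma$. The poset $P(\Gamma,\mC)$ has ground set $X\cup\mC\cup Y$. For $x\in X$, $\gamma\in\mC$ and $y\in Y$, its relations are
\begin{itemize}
\item $x<y$ if $xy$ is an edge of $\Gamma$,
\item $x<\gamma$ if $x$ is a vertex of $\gamma$,
\item $\gamma<y$ if $y$ is a vertex of $\gamma$.
\end{itemize}
\end{defn}

This relation is transitive, because $x<\gamma<y$ implies that $xy$ is an edge of $\gamma$. The minimal elements are those of $X$, and the maximal elements are those of $Y$. Since the cycles are edge-disjoint, each interval $[x,y]$ contains at most one element of $\mC$.

\begin{prop}\label{prop:poset}
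For sufficiently large $N$, every endomorphism of $P=P(\Gamma,\mC)$ other than the identity has an image with at most $2^{265}D$ elements.
\end{prop}

\begin{proof}
Let $f$ be an endomorphism of $P$. For each $x\in X$, choose $\varphi(x)\in X$ with $\varphi(x)\leq f(x)$. For each $y\in Y$, choose $\varphi(y)\in Y$ with $\varphi(y)\geq f(y)$. If $xy$ is an edge of $\Gamma$, then
\begin{equation}\label{eq:sandwich}
\varphi(x)\leq f(x)\leq f(y)\leq\varphi(y),
\end{equation}
so $\varphi(x)\varphi(y)$ is an edge as well. Let $H$ be the subgraph of $\Gamma$ induced by the image of $\varphi$.

Every element $z$ of $P$ lies in an interval $[x,y]$, where $xy$ is an edge. By~\eqref{eq:sandwich}, $f(z)$ lies in the interval $[\varphi(x),\varphi(y)]$. This interval consists of two vertices of $H$ and at most one other element, which is determined by the edge $\varphi(x)\varphi(y)$ of $H$. Hence $|f(P)|\leq|V(H)|+|E(H)|$. If $\varphi$ is not the identity, Proposition~\ref{prop:graph} gives the desired bound.

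Suppose that $\varphi$ is the identity, and let $x\in X$. By~\eqref{eq:sandwich}, we have $x\leq f(x)\leq y$ for every neighbor $y$ of $x$. There are at least three such neighbors, whereas an element of $\mC\cup Y$ is less than or equal to at most two elements of $Y$. Hence $f(x)\in X$, and so $f(x)=x$. Dually, $f$ fixes every element of $Y$. Finally, a cycle $\gamma\in\mC$ is the only element of $P$ lying above both its vertices in $X$ and below both its vertices in $Y$, so $f(\gamma)=\gamma$. Thus $f$ is the identity.
\end{proof}

\begin{remark}
It is essential that each new element has two lower covers and two upper covers. If we merely subdivided an edge $xy$, the new element could be sent to $x$ with everything else fixed, and the spectrum number would be $|P|-1$.
\end{remark}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for all sufficiently large $n$, there is a poset with $n$ elements and no chain of four elements, in which every endomorphism other than the identity has an image with at most $C(n\log n)^{1/4}$ elements.
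\end{thm}

\begin{proof}
Let $N$ be the least integer such that $ND\geq100n$, where $D$ depends on $N$ as in Section~\ref{sec:random}. Then $ND=O(n)$, and $2N\leq n$ for large $n$. By Lemma~\ref{lem:graph}(g), we can choose a set $\mC$ of exactly $n-2N$ edge-disjoint $4$-cycles in $\Gamma$. The poset $P(\Gamma,\mC)$ has $n$ elements, and
$$D^4=O(ND\log N)=O(n\log n).$$
The result follows from Proposition~\ref{prop:poset}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $P$ have $n$ elements, and let $M=\spn(P)$. By Corollary~\ref{cor:two-levels}, $n\leq2M^4$. So for large $n$ the number $M$ is large, and $\log M\geq\frac15\log n$. Theorem~\ref{thm:lower} then gives $M^4\geq(n\log n)/600\geq(n\log n)/5^4$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} also determine the growth of the inverse function.

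\begin{cor}\label{cor:h}
The maximum size of a poset with spectrum number at most $M$ is $\Theta(M^4/\log M)$.
\end{cor}

\begin{remark}\label{rk:two-levels}
Taking $\mC=\emptyset$ in Proposition~\ref{prop:poset} gives posets with two levels, $n=2N$ elements, and spectrum number $O((n\log n)^{1/3})$. This special case only recovers the upper bound of~\cite{DLRR}; the improvement in Theorem~\ref{thm:upper} comes from the middle level. Together with Corollary~\ref{cor:two-levels}, it shows that the correct exponent for posets with two levels is $1/3$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} gives the order of magnitude of $s(n)$. We made no attempt to optimize the constants, and the one coming from Proposition~\ref{prop:graph} is surely far from the truth.

\begin{question}
Does $s(n)/(n\log n)^{1/4}$ converge, and if so, to what limit?
\end{question}

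For posets with two levels, Corollary~\ref{cor:two-levels} and Remark~\ref{rk:two-levels} leave a gap of $(\log n)^{1/3}$. The argument of Proposition~\ref{prop:j1} closes it when the critical radius is $1$. For a larger critical radius, the bound of Proposition~\ref{prop:j2} is too weak to help.

\begin{question}
Does every poset with $n$ elements and no chain of three elements have spectrum number $\Omega((n\log n)^{1/3})$?
\end{question}

Finally, recall that a \emph{retract} of $P$ is the image of an idempotent endomorphism. By Theorem~\ref{thm:upper}, there are posets all of whose proper retracts have $O((n\log n)^{1/4})$ elements. The maps used in Sections~\ref{sec:folding} and~\ref{sec:log} are not idempotent in general, so our lower bound does not apply to retracts.

\begin{question}
Is there a constant $\varepsilon>0$ such that every sufficiently large poset $P$ has a proper retract with at least $|P|^{\varepsilon}$ elements? Can one take $\varepsilon=1/4$?
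\end{question}

\end{document}
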